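\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}

\title{Quadratic Hurwitz numbers for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count normalized polynomials of degree $n$ with prescribed branch points and ramification types over a field of characteristic $0$ or greater than $n$, weighting each polynomial by a quadratic form. We prove that the total, an element of the Grothendieck--Witt ring, depends only on the ramification types and on the Galois action on the branch points. Over the reals its signature is the signed count of Itenberg and Zvonkine. We give recursions that compute all these invariants, and we prove the same invariance for rational functions with one additional simple pole.
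\end{abstract}

\section{Introduction}

\subsection{Counting polynomials}

A polynomial $P$ of degree $n$ is \emph{normalized} if it is monic and has no term in $z^{n-1}$. Its \emph{ramification type} at $w$ is the partition of $n$ formed by the multiplicities of the roots of $P-w$. Fix distinct points $w_1,\dots,w_k$ and partitions $\Lambda_1,\dots,\Lambda_k$ of $n$. Suppose that $\Lambda_i$ has $l_i$ parts, $m_{i,a}$ of which are equal to $a$, and that
\begin{equation}\label{eq:RH}
\sum_i (n-l_i)=n-1 .
\end{equation}
The number of normalized complex polynomials of type $\Lambda_i$ at each $w_i$ is
\begin{equation}\label{eq:rank}
H(\Lambda)=n^{k-1}\prod_i\frac{(l_i-1)!}{\prod_a m_{i,a}!}.
\end{equation}
Goulden and Jackson \cite{GJ} obtained this number combinatorially. Lando and Zvonkine \cite{LZ} obtained it from degrees of quasi-homogeneous maps.

When the $w_i$ are real, the number of real solutions depends on their order. Call a \emph{disorder} of a real polynomial $P$ a pair of real points $x<x'$ with $P(x)=P(x')$ such that $x$ has the larger ramification index. The invariance theorem of Itenberg and Zvonkine \cite[Theorem 1]{IZ} says that the count with signs $(-1)^{\#\text{disorders}}$, called the \emph{$s$-number}, is independent of the $w_i$. They remark, without giving the proof, that conjugate pairs of branch points may be allowed. El Hilany and Rau \cite{ER} proved an invariance theorem for real functions with one more simple pole and real branch points. Ding \cite{Di} expressed the $s$-numbers as signed counts of coverings. The invariance proofs in \cite{IZ,ER} rest on cancellations between real dessins.

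In this paper we show that these signed counts are signatures of quadratic forms which are themselves invariant, and that this holds over general fields. Kass, Levine, Solomon and Wickelgren \cite{KLSW} lifted Welschinger's invariants in the same sense. Our main observation is that the sign of \cite{IZ} is the sign of the Jacobian of a finite map between affine spaces.

\subsection{The $s$-classes}

All fields have characteristic different from $2$. Let $K$ be a field with separable closure $K^s$. We write $\GW(K)$ for the Grothendieck--Witt ring of nondegenerate symmetric bilinear forms, $\qf a$ for the form $(x,y)\mapsto axy$, and $\HH=\qf1+\qf{-1}$. An element of $\GW(K)$ is determined by its rank and its image in the Witt ring $\W(K)=\GW(K)/\mathbb Z\HH$.

We use the following convention throughout. Suppose that the Galois group of $K^s/K$ acts on a finite set, and that each element $x$ carries, equivariantly, a class $q_x$ over its field of definition $K(x)$. Then $\sum_x q_x$ means \emph{the sum over the orbits of $\Tr_{K(x)/K}q_x$}.

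\begin{definition}
A \emph{type} of degree $n$ over $K$ consists of a finite nonempty Galois set $I$ of \emph{levels} and a Galois invariant family $\Lambda=(\Lambda_i)_{i\in I}$ of partitions of $n$ satisfying \eqref{eq:RH}. The partition $(1,\dots,1)$ is allowed. A \emph{configuration} is an injective equivariant map $w\colon I\to K^s$. We denote by $\mathcal S_\Lambda(w)$ the set of normalized polynomials over $\overline K$ of type $\Lambda_i$ at each $w_i$.
\end{definition}

\begin{definition}
The \emph{weight} of $P\in\mathcal S_\Lambda(w)$ is
$$
u(P)=\prod_{i\in I}\ \prod_{(x,x')}(x'-x),
$$
where $(x,x')$ runs over the pairs of preimages of $w_i$ in which $x'$ has a strictly larger ramification index than $x$.
\end{definition}

\begin{theorem}[the invariance theorem]\label{thm:inv}
Suppose that the characteristic of $K$ is $0$ or greater than $n$. Then $\mathcal S_\Lambda(w)$ consists of $H(\Lambda)$ polynomials defined over $K^s$, and the class
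$$
s(\Lambda)=\sum_{P\in\mathcal S_\Lambda(w)}\qf{u(P)}\in\GW(K)
$$
does not depend on the configuration $w$.
\end{theorem}

We call $s(\Lambda)$ the \emph{$s$-class}. For $K=\R$, a conjugate pair of polynomials contributes $\HH$. For a real polynomial, the non-real pairs $(x,x')$ contribute a positive factor to $u(P)$, and a real pair contributes a negative factor exactly when it forms a disorder. So the signature of $s(\Lambda)$ is the $s$-number, and Theorem~\ref{thm:inv} contains \cite[Theorem 1]{IZ}, with conjugate branch points allowed.

\begin{example}
Let $n=3$ and $\Lambda_1=\Lambda_2=(2,1)$. The solutions are $P=z^3-3yz+(w_1+w_2)/2$, where $16y^3=D=(w_1-w_2)^2$. Since $u(P)=-9y$, we get $s(\Lambda)=\qf{-3D}+\HH$. The class of $D$ modulo squares depends only on the Galois set $I$.
\end{example}

\begin{remark}
The condition on the characteristic cannot be weakened to tameness. Over an algebraically closed field of odd characteristic $p$, take $n=p+1$, $\Lambda_1=(p-1,1,1)$ and $\Lambda_2=\Lambda_3=(2,1,\dots,1)$. A derivative has no term in $z^{p-1}$, so after a translation $P'=z^{p-2}(z^2-\delta^2)$ with $\delta\ne0$. Thus $P=z^{p+1}+\beta z^p+\delta^2z^{p-1}+w_1$ and $w_{2,3}=w_1+2\delta^{p+1}\pm\beta\delta^p$. There are $p+1$ solutions if $w_2+w_3\neq2w_1$, and none otherwise.
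\end{remark}

A \emph{normalized simple rational function} of degree $n\ge2$ is a function $f=N(z)/z$ with $N$ monic of degree $n$ and $N(0)\ne0$. Its types at its finite branch points satisfy $\sum(n-l_i)=n$. We define $u(f)$ as above and let $c(f)$ be the product of the distinct finite critical points of $f$.

\begin{theorem}\label{thm:rat}
Suppose that the characteristic of $K$ is $0$ or greater than $n$. Fix a Galois invariant family $(\Lambda_i)_{i\in I}$ of partitions of $n$ with $l_i<n$ and $\sum(n-l_i)=n$. The normalized simple rational functions of type $\Lambda_i$ at each $w_i$ are finite in number and defined over $K^s$, and the class
$$
\sum_f\qf{u(f)\,c(f)}\in\GW(K)
$$
does not depend on the configuration $w$.
\end{theorem}

For $K=\R$ and real branch points, the sign of $u(f)c(f)$ is the sign introduced in \cite{ER}, and taking signatures gives the invariance theorem of that paper.

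\subsection{Recursions}

To compute the $s$-classes we allow one part, on a Galois fixed level, to be \emph{marked}. A polynomial of a marked type comes with a choice of the corresponding preimage. In the definition of $u$, and in every comparison of parts below, the marked part counts as larger than all the others. We prove Theorem~\ref{thm:inv} for marked types as well. They bring no new classes: if $\Lambda^*$ is obtained by marking a part $a$ of $\Lambda_i$, then in $\W(K)$
\begin{equation}\label{eq:mark}
s(\Lambda^*)=
\begin{cases}
(-1)^{\sum_{b>a}m_{i,b}}\,s(\Lambda)&\text{if $m_{i,a}$ is odd},\\
0&\text{if $m_{i,a}$ is even}.
\end{cases}
\end{equation}

An invariant family $M$ of partitions of $n$ has \emph{defect} $r$ if $\sum(n-l_i)=n-1-r$. A \emph{splitting} of $M$ is a decomposition into a sum of $r+1$ types over $K^s$ with the same levels. Here the sum is the union of partitions on each level. The Galois group acts on the splittings. Let $\nu(L,R)$ be the number of pairs consisting of a part of $L$ and a strictly smaller part of $R$ on the same level, and put $\omega(L,R)=\nu(L,R)+\nu(R,L)$.

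For a form $q$, let $\lambda^2q$ be its exterior square. For a form $q$ over a quadratic extension, let $\Nm q$ be the form over the ground field obtained from $q\otimes\bar q$ by Galois descent. To an unordered splitting $\{L,R\}$ with field of definition $K_0$ and an integer $e$ we attach the following element of $\W(K_0)$:
$$
[L,R]_e=
\begin{cases}
(-1)^e s(L)s(R)&\text{if $L\ne R$ are both defined over $K_0$},\\
\qf{D(-D)^e}\Nm s(L)&\text{if $L\ne R$ are conjugate over $K_0(\sqrt D)$},\\
\lambda^2s(L)&\text{if $L=R$ and $e$ is even},\\
-\lambda^2s(L)-H(L)\qf2&\text{if $L=R$ and $e$ is odd}.
\end{cases}
$$

\begin{theorem}\label{thm:rec}
Let $M$ have degree $n$, and let the characteristic of $K$ be $0$ or greater than $n$. The following relations hold in $\W(K)$.

\smallskip\noindent{\rm(A)} Let $M$ be unmarked of defect $1$. For an unordered splitting $\{L,R\}$, let $d,d'$ be the degrees of $L,R$. Then
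$$
\sum_{\omega(L,R)\ \mathrm{even}}\qf{dd'}\,[L,R]_{\nu(L,R)}=0 .
$$

\smallskip\noindent{\rm(B)} In the same situation, let $i$ be a Galois fixed level, on which $L,R$ have $l,l'$ parts. Whenever $M_i$ has at least two parts equal to $b$, let $M^{(b)}$ be obtained by replacing two of them with a marked part $2b$. Then
$$
\sum_b s(M^{(b)})=-\sum_{\omega(L,R)+l+l'\ \mathrm{even}}
\qf{2\,n^{l+l'}d^{\,l+1}{d'}^{\,l'+1}}\,[L,R]_{\nu(L,R)+l'} .
$$

\smallskip\noindent{\rm(C)} Let $M$ have defect $2$ and a marked part $a$ on the level $i$. Let $M^{(b)}$ be obtained by replacing this part and two unmarked parts $b$ of $M_i$ with a marked part $a+2b$. Then
\begin{multline*}
\sum_b\qf{(a+b)(a+2b)}\,s(M^{(b)})\\
=\sum(-1)^{\nu(L_0,L_1)+\nu(L_0+L_1,L_2)}\qf{n(d_0+d_1)d_1d_2}\,s(L_0)s(L_1)s(L_2).
\end{multline*}
The last sum is over ordered splittings $(L_0,L_1,L_2)$, of degrees $d_0,d_1,d_2$, such that $L_0$ contains the marked part and both $\omega(L_0,L_1)$ and $\omega(L_0+L_1,L_2)$ are odd.
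\end{theorem}

\begin{theorem}\label{thm:det}
Relations {\rm(A)}, {\rm(B)}, {\rm(C)}, formulas \eqref{eq:rank} and \eqref{eq:mark}, and the value $s=\qf1$ in degree $1$ determine all the classes of Theorem~\ref{thm:inv} recursively.
\end{theorem}

\begin{example}
Let $\Lambda=((3,1^3),(3,1^3),(2,1^4))$ over $\mathbb Q$, with trivial Galois action. Apply (B) on the third level of $M=((3,1^3),(3,1^3),(1^6))$. The splitting into two cubic types contributes $-\qf2$. The only other splitting has degrees $1$ and $5$ and contributes $\qf2s(R)$, where $R=((3,1,1),(3,1,1),(1^5))$. For the type $R$ we have $P'=5(z^2-x^2)^2$ with $x^5$ prescribed, and $u(P)$ is a square. So $s(R)=\qf5+2\HH$, and
$$
s(\Lambda)=\qf{10}+\qf{-2}+17\,\HH .
$$
This form has signature $0$ but is not hyperbolic. The $s$-classes can therefore be nontrivial when the real invariant vanishes.
\end{example}

\begin{remark}
We obtain a recursion for $s(\Lambda)$, not a closed formula. We make no claim about rational functions with other pole orders or about coverings of higher genus.
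\end{remark}

\paragraph{Plan of the paper.} Section~\ref{sec:space} constructs the finite map and computes its Jacobian. Section~\ref{sec:inv} deduces Theorem~\ref{thm:inv}. In Section~\ref{sec:rec} we compare two fibers of a related map and obtain Theorems~\ref{thm:rec} and~\ref{thm:det}. Theorem~\ref{thm:rat} is proved in Section~\ref{sec:rat}.

\section{Factorized polynomials}\label{sec:space}

From now on the characteristic is $0$ or greater than $n$. Fix a type $\Lambda$, possibly marked, with $k$ levels. The following construction is a variant of the quasi-homogeneous approach of \cite{LZ}.

A \emph{color} $c$ is either the marked part or a class of equal unmarked parts on one level. It consists of $m_c$ parts of size $a_c$. We write $c\in i$ if it lies on the level $i$. The colors of a level are totally ordered. Consider the affine space whose points consist of a scalar $p$ and monic polynomials $Q_c$ of degrees $m_c$. Put
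\begin{gather*}
P_i=\prod_{c\in i}Q_c^{a_c},\qquad S_i=\prod_{c\in i}Q_c,\qquad R_i=P_i/S_i,\qquad U=\prod_iR_i,\\
P=p+n\int_0^zU,\qquad w_i=p-P_i(0),\qquad E_i=\frac{P_i'-nU}{R_i}.
\end{gather*}
By \eqref{eq:RH}, $P$ is monic of degree $n$ and $E_i$ is a polynomial of degree less than $l_i-1$. Let $\tau$ be the coefficient of $z^{n-1}$ in $P$. Then
$$
\Phi=\bigl((E_i)_i,\ \tau,\ (w_i)_i\bigr)
$$
is a map between two affine spaces of dimension $1+\sum l_i$. By Galois descent, both spaces and the map are defined over $K$. We write $\A^I$ for the space of the $w$; its $K$-points are the equivariant maps $I\to K^s$. The map $\Phi$ is quasi-homogeneous if $p$ has weight $n$ and the coefficient of $z^{m_c-j}$ in $Q_c$ has weight $j$.

Let $X=X_\Lambda$ be the scheme $\{E_i=0,\ \tau=0\}$. Its points over any ring are the triples $(P,w,(Q_c))$ with $P$ normalized and
\begin{equation}\label{eq:X}
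P-w_i=\prod_{c\in i}Q_c^{a_c},\qquad P'=n\prod_cQ_c^{a_c-1}.
\end{equation}
Let $X^\circ\subset X$ be the open set where the $w_i$ are distinct.

\begin{lemma}\label{lem:finite}
The map $\Phi$ is finite. The geometric points of $X$ over a configuration $w$ are the elements of $\mathcal S_\Lambda(w)$.
\end{lemma}

\begin{proof}
If $\Phi=0$, then every root of $P'$ is a root of $P$. A polynomial with $j$ distinct roots has exactly $n-j$ zeros of its derivative among them, counted with multiplicity. Hence $j=1$ and $P=z^n$. So $\Phi^{-1}(0)$ is the origin, and a quasi-homogeneous map with this property is finite.

Now let the $w_i$ be distinct. Suppose that $P-w_i$ vanishes at some point to order $d>0$, and $S_i$ to order $e$. Then $P'$ vanishes there to order $d-1$, and $U$ to order $d-e$. So $e=1$. Thus $S_i$ has simple roots, and $P$ has type $\Lambda_i$ at $w_i$. Conversely, each element of $\mathcal S_\Lambda(w)$ determines the $Q_c$, and \eqref{eq:X} holds by \eqref{eq:RH}.
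\end{proof}

The weight extends to the regular function
$$
u=\prod_i\ \prod_{c,c'\in i,\ c<c'}\Res(Q_c,Q_{c'}).
$$
Here $\Res(Q_c,Q_{c'})=\prod(x'-x)$, with $x$ running over the roots of $Q_c$ and $x'$ over those of $Q_{c'}$.

\begin{proposition}\label{prop:jac}
On $X^\circ$, the Jacobian of $\Phi$ is a nonzero constant multiple of~$u$.
\end{proposition}

\begin{proof}
We work at a geometric point of $X^\circ$. Write $\doteq$ for equality up to a nonzero constant independent of the point, and $V_d$ for the space of polynomials of degree less than $d$. A variation $(\dot Q_c)$ gives
$$
\dot P_i=R_iY_i,\qquad Y_i=\sum_{c\in i}a_c\,\dot Q_c\,S_i/Q_c\in V_{l_i}.
$$
By Sylvester's formula for the resultant, the map $(\dot Q_c)\mapsto(Y_i)$ has determinant $\doteq u$. The $R_i$ are pairwise coprime, so the reduction map $V_{n-1}\to\bigoplus_i\overline K[z]/(R_i)$ has a nonzero determinant $\Delta$ in the monomial bases. Note also that passing from a polynomial to its quotient and remainder by a monic polynomial has determinant $\pm1$.

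Introduce an additional variable $V\in V_{n-1}$, put $\Pi=\dot p+\int_0^zV$, and let $\Pi_{n-1}$ be the coefficient of $z^{n-1}$ in $\Pi$. We compute in two ways the determinant of the linear map
$$
\Theta(\dot Q,\dot p,V)=\bigl((\dot P_i'-V)_i,\ \Pi_{n-1},\ (\dot p-\dot P_i(0))_i\bigr).
$$

First, up to constant changes of coordinates, $\Theta$ is the map
$$
(\dot Q,\Pi)\mapsto\bigl((R_iY_i-\Pi)_i,\ \Pi_{n-1}\bigr).
$$
Divide its $i$th component by $R_i$. The remainders and $\Pi_{n-1}$ depend only on $\Pi$, with determinant $\pm\Delta$. For $\Pi=0$ the quotients are the $Y_i$. Hence $\det\Theta\doteq\Delta\,u$.

Second, substitute $V=n\dot U+V^0$. Since $E_i=0$ at our point, we have $\dot P_i'-V=R_i\dot E_i-V^0$. The remainders modulo the $R_i$ depend only on $V^0$, with determinant $\pm\Delta$. For $V^0=0$, the quotients and the other components of $\Theta$ form $d\Phi$. Hence $\det\Theta\doteq\Delta\det d\Phi$.
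\end{proof}

Choose linear coordinates defined over $K$. The constant in Proposition~\ref{prop:jac} is then Galois invariant, so it lies in $K^\times$. We rescale $\tau$ to make it equal to~$1$.

\section{Proof of the invariance theorem}\label{sec:inv}

We use two classical results, combined as in the work of Kass and Wickelgren~\cite{KW}.

\begin{itemize}
\item (Scheja--Storch \cite[\S\S3--4]{SS}.) Let $\A^m_K\to\A^m_K$ be a finite map with Jacobian $J$. Let $B$ and $A$ be the coordinate rings of its source and target. Then $B$ is a projective $A$-module, and there is an $A$-linear map $\eta\colon B\to A$ such that the form $(x,y)\mapsto\eta(xy)$ is unimodular and $\eta(Jx)=\Tr_{B/A}x$.
\item (Harder, see \cite[VII.3]{La2}.) Every unimodular symmetric bilinear form over $K[t]$ is obtained from a form over $K$ by extension of scalars.
\end{itemize}

Let $h$ be a quasi-homogeneous map, with positive weights, from the ambient space of $X$ to a $k$-dimensional affine space over $K$. Assume that its only zero on $X$ is the origin. Then $((E_i),\tau,h)$ is finite. By Proposition~\ref{prop:jac}, the $w_i$ are \'etale coordinates on $X^\circ$, and the Jacobian of $((E_i),\tau,h)$ is given there by
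\begin{equation}\label{eq:Jh}
J_h=u\,\det(\partial h/\partial w).
\end{equation}
The form $\eta$ induces a nondegenerate form on the coordinate ring of every rational fiber of $h|_X$.

\begin{proposition}\label{prop:deg}
The class $\deg h\in\GW(K)$ of this form does not depend on the fiber, and it commutes with field extensions. It is a sum of contributions of the closed points of the fiber. A point $x$ with $J_h(x)\ne0$ has separable residue field and contributes $\Tr_{K(x)/K}\qf{J_h(x)}$. A point whose local ring has length $2$ contributes a hyperbolic form.
\end{proposition}

\begin{proof}
For the first claim, apply Harder's theorem to the line joining two rational points. The local factors of the coordinate ring of a fiber are mutually orthogonal. If $J_h(x)\neq0$, the local factor is \'etale and its form is $(y,y')\mapsto\Tr(yy'/J_h)$. In a local ring of length $2$, the maximal ideal is a totally isotropic subspace of half the dimension.
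\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Take $h=w$. By Lemma~\ref{lem:finite}, the fiber over a configuration is $\mathcal S_\Lambda(w)$, and $J_h=u\ne0$ on it. Hence $\sum\qf{u(P)}=\deg h$, which does not depend on the configuration. The number of points is the degree of $\Phi$. This is the product of the weights in the target divided by the product of the weights in the source, which gives \eqref{eq:rank}.
\end{proof}

We may thus take $\deg w$ as the definition of $s(\Lambda)$, even over a finite field that has no configurations.

\begin{proof}[Proof of \eqref{eq:mark}]
Let $Q$ be the factor of $P-w_i$ whose roots have index $a$, and let $m=\deg Q$. Marking a root $x$ of $Q$ multiplies the weight by $(-1)^{\sum_{b>a}m_{i,b}}Q'(x)$. By Euler's formula, $\Tr(x^j/Q'(x))$ is $0$ for $0\le j<m-1$ and $1$ for $j=m-1$. Hence $\sum_x\qf{Q'(x)}$ is Witt equivalent to $\qf1$ if $m$ is odd, and to $0$ if $m$ is even.
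\end{proof}

We need one more trace form. The symbol $\mathbf 1_{j}$ stands for $1$ if $j$ is even and $0$ if $j$ is odd.

\begin{lemma}\label{lem:trace}
Let $F$ be a field in which $\ell\geq 1$ is invertible, and let $\gamma\in F^\times$. The trace of $\qf{\ell t^j}$ from $F[t]/(t^\ell-\gamma)$ to $F$ equals $\mathbf 1_j+\mathbf 1_{j+\ell}\qf\gamma$ in $\W(F)$.
\end{lemma}

\begin{proof}
The trace of $t^m$ is $\ell\gamma^{m/\ell}$ if $\ell\mid m$, and $0$ otherwise. So the lines spanned by the $t^m$, for $m$ modulo $\ell$, pair into hyperbolic planes, except for those with $\ell\mid2m+j$. Such a line contributes $\qf{\gamma^{(2m+j)/\ell}}$. An even exponent occurs once if $j$ is even, and not at all otherwise. An odd exponent occurs once if $j+\ell$ is even, and not at all otherwise.
\end{proof}

\section{Recursions}\label{sec:rec}

\subsection{Local structure}

Let $x_0=(P^0,w^0,Q^0)$ be a point of $X_\Lambda$ over a separably closed field. For every $\zeta$ such that $P^0(\zeta)$ is one of the $w_i^0$, write
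$$
P^0=P^0(\zeta)+\kappa_\zeta(z-\zeta)^{d_\zeta}+\cdots,\qquad\kappa_\zeta\ne0,
$$
and put $I_\zeta=\{i:w_i^0=P^0(\zeta)\}$. By \eqref{eq:X}, the orders of vanishing of the $Q_c^0$ at $\zeta$ are the multiplicities of a type $L_\zeta$ of degree $d_\zeta$ with levels $I_\zeta$.

\begin{lemma}\label{lem:local}
The formal neighborhood of $x_0$ is canonically isomorphic to that of $(w^0,0)$ in
$$
\Bigl\{(w,(x_\zeta))\in\A^I\times\prod_\zeta X_{L_\zeta}\ :\ w_i-w_i^0=\kappa_\zeta\,w_i(x_\zeta)\text{ for }i\in I_\zeta\Bigr\}.
$$
The function $u$ equals $\prod_\zeta u(x_\zeta)$ times a unit. The value of this unit at $x_0$ is the product of those factors $x'-x$ of $u$ that do not vanish at $x_0$.
\end{lemma}

\begin{proof}
Let $P$ be a normalized deformation of $P^0$ over an Artin local ring $(B,\mathfrak m)$. For each $\zeta$ there is a unique way to write
$$
P=P^0(\zeta)+\kappa_\zeta P_\zeta(y),
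$$
where $P_\zeta\equiv y^{d_\zeta}\pmod{\mathfrak m}$ is a normalized polynomial, and $y\in B[[z-\zeta]]$ is congruent to $z-\zeta$ modulo $\mathfrak m$ and $(z-\zeta)^2$. Indeed, modulo $\mathfrak m$ one extracts a root. At each further order in $\mathfrak m$ one has to write a series as $\dot P_\zeta(y)+d_\zeta y^{d_\zeta-1}\dot y$ with $\deg\dot P_\zeta\le d_\zeta-2$, and this can be done in exactly one way.

The differential of $P\mapsto(P_\zeta)_\zeta$ amounts to reducing $\dot P$ modulo all the $(z-\zeta)^{d_\zeta-1}$. It is bijective, because $\sum(d_\zeta-1)=n-1$. So this map is an isomorphism of deformation spaces.

By Hensel's lemma and Weierstrass preparation, deforming $Q_c^0$ is the same as deforming its divisor near each $\zeta$, and such a local divisor is given by a monic polynomial in $y$. The equations \eqref{eq:X} are equalities of divisors, so they can be checked near each $\zeta$ in the coordinate $y$. There they become the equations of $X_{L_\zeta}$.

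Finally, the resultants factor over pairs of points $\zeta$. For two roots near the same $\zeta$, the change of coordinate multiplies $x'-x$ by a unit congruent to $1$ modulo $\mathfrak m$.
\end{proof}

\subsection{An auxiliary map}

Let $M$ and $i$ be as in (B), with defect $r=1$, or as in (C), with defect $r=2$. Complete $M$ to a type by adding $r$ Galois fixed levels with partition $(2,1,\dots,1)$, and let $X$ be the space of this type. Denote the new critical points by $\xi_j$ and the new branch points by $v_j$. We keep the letter $w$ for the levels of $M$.

The data on a new level are determined by $P$ and $\xi_j$: we have $v_j=P(\xi_j)$, and the factor with simple roots is $(P-v_j)/(z-\xi_j)^2$. The weight is therefore $u_M\prod_jP''(\xi_j)/2$, where $u_M$ comes from the levels of $M$.

Define $h=(w,g)$ by
$$
g=S_i(\xi_1)\quad\text{if }r=1,\qquad\qquad g=(\xi_1-x,\ \xi_2-x)\quad\text{if }r=2,
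$$
where $x$ is the marked root. If $h=0$, then all $v_j=0$, so Proposition~\ref{prop:deg} applies. By \eqref{eq:Jh},
$$
J_h=u_M\,\Gamma,\qquad \Gamma=\det(\partial g/\partial v)\prod_j\frac{P''(\xi_j)}2,
$$
with derivatives taken at fixed $w$. The expression $\Gamma$ does not change when $P$ is multiplied by a constant. We compute it on two model families, in which the $\xi_j$ are the critical points other than the roots.

\begin{lemma}\label{lem:models}
{\rm(a)} Let $P=(z-\zeta_0)^d(z-\zeta_1)^{d'}$ and $g=(\xi_1-\zeta_0)^l(\xi_1-\zeta_1)^{l'}$. Put $n=d+d'$, $\ell=l+l'$ and $\delta=\zeta_1-\zeta_0$. Then
$$
g=\Bigl(\frac dn\Bigr)^l\Bigl(-\frac{d'}n\Bigr)^{l'}\delta^\ell,\qquad
\Gamma=-\frac{n^2\ell\,g}{2dd'\delta^2}.
$$
{\rm(b)} Let $P=z^{d_0}(z-\zeta_1)^{d_1}(z-\zeta_2)^{d_2}$ have degree $n$, and let $g=(\xi_1,\xi_2)$. Then
\begin{gather}
(d_0+d_2)\zeta_1+(d_0+d_1)\zeta_2=n(\xi_1+\xi_2),\qquad d_0\zeta_1\zeta_2=n\xi_1\xi_2,\label{eq:three}\\
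\Gamma=\frac{d_0\bigl((d_0+d_1)\zeta_2-(d_0+d_2)\zeta_1\bigr)}{4d_1d_2\,\xi_1\xi_2\,(\zeta_2-\zeta_1)}.\notag
\end{gather}
\end{lemma}

\begin{proof}
(a) We have $\xi_1=\zeta_0+d\delta/n$ and $P''(\xi_1)=-n^3v_1/(dd'\delta^2)$. Since $v_1$ is proportional to $\delta^n$, we also have $\partial g/\partial v_1=\ell g/(nv_1)$.

(b) The identity
$$
\frac{P'}P=\frac{n(z-\xi_1)(z-\xi_2)}{z(z-\zeta_1)(z-\zeta_2)}
$$
gives \eqref{eq:three}. With $\Pi=\prod_{j,m}(\xi_j-\zeta_m)$, it also gives
$$
P''(\xi_1)P''(\xi_2)=-\frac{n^2v_1v_2(\xi_1-\xi_2)^2}{\xi_1\xi_2\,\Pi}.
$$
We have $\partial v_j/\partial\zeta_m=-d_mv_j/(\xi_j-\zeta_m)$. From this and \eqref{eq:three},
$$
\det\frac{\partial v}{\partial\zeta}=\frac{d_1d_2v_1v_2(\xi_1-\xi_2)(\zeta_2-\zeta_1)}{\Pi},\qquad
\det\frac{\partial\xi}{\partial\zeta}=\frac{d_0\bigl((d_0+d_2)\zeta_1-(d_0+d_1)\zeta_2\bigr)}{n^2(\xi_1-\xi_2)}.
$$
These three formulas give $\Gamma$.
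\end{proof}

We now compute $\deg h$ on two fibers, over an infinite field $F\supset K$.

\begin{lemma}\label{lem:left}
In $\W(F)$, the class $\deg h$ equals the left-hand side of {\rm(B)} if $r=1$, and the left-hand side of {\rm(C)} if $r=2$.
\end{lemma}

\begin{proof}
Take the fiber over $(w,0)$, where $w$ is a configuration. At a point of this fiber, all the $\xi_j$ are equal to one root $\zeta$ of $P-w_i$. Comparing orders as in Lemma~\ref{lem:finite}, we see that $S_i$ vanishes at $\zeta$ to order $r+1$, and that no other roots collide on the levels of $M$. So exactly two unmarked roots meet at $\zeta$. Let $b$ and $b'$ be their indices.

Apply Lemma~\ref{lem:local}. For $\zeta'\ne\zeta$, the factor $X_{L_{\zeta'}}$ maps isomorphically to its space of branch points, and so it can be omitted. For fixed $w$, a neighborhood of our point is thus a neighborhood of the origin in one of the families of Lemma~\ref{lem:models}. For $r=1$ it is family (a), up to translation, with $(d,d')=(b,b')$ and $l=l'=1$. For $r=2$ it is family (b) with $(d_0,d_1,d_2)=(a,b,b')$. The two unmarked roots are unordered if $b=b'$, and the $\xi_j$ are ordered. The components of $g$ differ from those of the model by units. For $r=2$ these units have value $1$ at the point. For $r=1$ the value is $\widetilde S(\zeta)$, where $\widetilde S=S_i/(z-\zeta)^2$.

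Suppose that $b\ne b'$. The fiber is locally given by $\delta^2=0$, or by \eqref{eq:three} with $\xi_1=\xi_2=0$. In both cases it has length $2$, so it contributes $0$ to $\W(F)$.

Suppose that $b=b'$. Such points correspond bijectively to the polynomials of the marked type $M^{(b)}$, with $\zeta$ as the marked root. The model is smooth with coordinates $g$, so $J_h$ at the point is the limit of its values on $X^\circ$. The factors of $u_M$ that join the two colliding unmarked roots to the roots away from $\zeta$ form a square in the residue field.

If $r=1$, the model has $\Gamma=1$. Hence $J_h=u_M\widetilde S(\zeta)$, which is the weight for $M^{(b)}$ up to that square. If $r=2$, the vanishing part of $u_M$ is $\zeta_1\zeta_2$, and in the model
$$
\zeta_1\zeta_2\,\Gamma=\frac{(a+2b)\xi_1\xi_2}{a}\cdot\frac{a(a+b)}{4b^2\xi_1\xi_2}=\frac{(a+b)(a+2b)}{4b^2}.
$$
The remaining factors of $u_M$ give the weight for $M^{(b)}$, up to the same square.
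\end{proof}

Next consider a point $x_0$, defined over $F^s$, in the fiber over a rational point $(0,T)$. Suppose that the $v_j$ are nonzero and distinct at $x_0$. Then $P=\prod_{j=0}^r(z-\zeta_j)^{d_j}$ has exactly $r+1$ distinct roots, and the types $L_j=L_{\zeta_j}$ form a splitting of $M$. Let $\Gamma_0$ be the value at $x_0$ of $\Gamma$, computed on the family of such products. Put
$$
\varepsilon=\prod_{j<m}(-1)^{\nu(L_j,L_m)}(\zeta_m-\zeta_j)^{\omega(L_j,L_m)}.
$$

\begin{lemma}\label{lem:right}
Suppose that $\Gamma_0\ne0$. If all the $\zeta_j$ lie in $F(x_0)$, then $x_0$ contributes
$$
\Tr_{F(x_0)/F}\Bigl(\qf{\varepsilon\Gamma_0}\prod_js(L_j)\Bigr)
$$
to $\deg h$. If $r=1$ and the two roots are conjugate over $F(x_0)$, the same holds with $\Nm s(L_0)$ in place of the product.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the formal neighborhood of $x_0$ is the product of the $v$-space with the fiber product of the $X_{L_j}$ over $\A^I$. The slice on which all $x_{\zeta_j}$ vanish is the family $\prod(z-\zeta_j)^{d_j}$. Since $\Gamma_0\ne0$, we can use $g$ in place of the coordinates $v$. Moreover, $J_h$ equals $\prod_ju(x_{\zeta_j})$ times a unit with value $\varepsilon\Gamma_0$. By Hensel's lemma this unit is $\varepsilon\Gamma_0$ times a square.

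Choose a configuration $w^1$ and consider the fiber over $(tw^1,T)$, which is finite and flat over $F[[t]]$. Its local factor at $x_0$ carries a unimodular form. Diagonalizing this form shows that its class over $F((t))$ is the extension of the contribution of $x_0$.

Over $F((t))$ the points of this factor are the tuples of polynomials in the sets $\mathcal S_{L_j}(tw^1/\kappa_{\zeta_j})$. The identification is Galois equivariant, because the isomorphism of Lemma~\ref{lem:local} is canonical. So the form is the trace of $\qf{\varepsilon\Gamma_0}$ times the tensor product of the forms $\sum\qf u$ of these sets, with the factors permuted by the Galois group as the roots $\zeta_j$ are. By Theorem~\ref{thm:inv}, these factors are the $s(L_j)$. Since $\GW(F)\to\GW(F((t)))$ is injective, the lemma follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rec} and~\ref{thm:det}}

We use Springer's theorem $\W(K((T)))=\W(K)\oplus\qf T\W(K)$; see \cite[Chapter~VI]{La1}.

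\begin{proof}[Proof of {\rm(A)} and {\rm(B)}]
For (A) we may assume that there is a Galois fixed level $i$, since adding a level $(1,\dots,1)$ changes none of the terms. Let $F=K((T))$ and take the fiber over $(0,T)$. On this fiber $S_i(\xi_1)\ne0$, so $v_1\ne0$. Write $\nu=\nu(L,R)$, $\omega=\omega(L,R)$ and $\ell=l+l'$. We claim that the points with a given splitting $\{L,R\}$ contribute, over its field of definition,
\begin{equation}\label{eq:contribution}
-\qf{2dd'}\Bigl(\mathbf 1_\omega\,\qf T\,[L,R]_\nu+\mathbf 1_{\omega+\ell}\,\qf{n^\ell d^{\,l}{d'}^{\,l'}}\,[L,R]_{\nu+l'}\Bigr).
\end{equation}

Suppose first that $L\ne R$. Write $\delta=\sqrt D\,t$, where $D=1$ if $L$ and $R$ are not conjugate. If they are conjugate, then $d=d'$, $l=l'$ and $\omega=2\nu$. By Lemma~\ref{lem:models}(a), the points in question are given by an equation $t^\ell=\gamma$, and modulo squares
$$
\gamma\equiv T\,n^\ell d^{\,l}{d'}^{\,l'}(-D)^{l'},\qquad
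\varepsilon\Gamma_0\equiv-2dd'\,T\cdot D(-D)^\nu\cdot\ell t^\omega .
$$
Lemmas~\ref{lem:right} and~\ref{lem:trace} now give \eqref{eq:contribution}.

Suppose next that $L=R$. The points are parametrized by $t=-\delta^2/4$ with $t^l=T$, and $\varepsilon\Gamma_0\equiv T\,l\,t^{\nu+1}$. The two roots are defined after adjoining $\sqrt{-t}$. If $(e_j)$ is an orthogonal basis for $s(L)$, then $\Nm s(L)$ has the orthogonal basis
$$
e_j\otimes e_j,\qquad e_j\otimes e_m+e_m\otimes e_j,\qquad\sqrt{-t}\,(e_j\otimes e_m-e_m\otimes e_j)\qquad(j<m).
$$
Hence $\Nm s(L)=H(L)+\qf2\lambda^2s(L)-\qf{2t}\lambda^2s(L)$ in the Witt ring. By Lemma~\ref{lem:trace}, the contribution is $-\qf2\bigl(\qf T[L,L]_\nu+[L,L]_{\nu+l}\bigr)$, which is again \eqref{eq:contribution}.

By Lemma~\ref{lem:left}, the sum of \eqref{eq:contribution} over all splittings equals $\sum_bs(M^{(b)})\in\W(K)$. Comparing the coefficients of $\qf T$ gives (A). Comparing the remaining terms gives (B).
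\end{proof}

\begin{proof}[Proof of {\rm(C)}]
Let $F=K((T_2))((T_1))$ and take the fiber over $(0,T_1,T_2)$. Translate each polynomial so that $x=0$ and $\xi_j=T_j$. If $P$ had only one root, the $T_j$ would vanish. If it had exactly two, then $T_1/T_2$ would lie in the prime field. So $P$ has three roots $0,\zeta_1,\zeta_2$, and they satisfy \eqref{eq:three}.

By Hensel's lemma the solutions of \eqref{eq:three} lie in $F$, and in each of them exactly one of $\zeta_1,\zeta_2$ is divisible by $T_1$. Number the roots so that this one is $\zeta_1$. The points of the fiber then correspond, equivariantly, to the ordered splittings $(L_0,L_1,L_2)$ with the marked part in $L_0$. Up to factors congruent to $1$ modulo $T_1$, which are squares,
$$
\zeta_1\sim\frac{(d_0+d_1)T_1}{d_0},\qquad
\zeta_2\sim\zeta_2-\zeta_1\sim\frac{nT_2}{d_0+d_1},\qquad
\Gamma_0\sim\frac{d_0(d_0+d_1)}{4d_1d_2T_1T_2}.
$$
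Also $T_1$ divides $v_1$ but not $v_2$, so Lemma~\ref{lem:right} applies.

The exponents of $T_1$ and $T_2$ in $\varepsilon\Gamma_0$ are $\omega(L_0,L_1)-1$ and $\omega(L_0+L_1,L_2)-1$. When both are even, we have modulo squares
$$
\varepsilon\Gamma_0\equiv(-1)^{\nu(L_0,L_1)+\nu(L_0+L_1,L_2)}\,n(d_0+d_1)d_1d_2 .
$$
The $\W(K)$-module $\W(F)$ is free with basis $\qf1$, $\qf{T_1}$, $\qf{T_2}$, $\qf{T_1T_2}$. Comparing the coefficient of $\qf1$ with Lemma~\ref{lem:left} gives (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The rank is known, so it is enough to find the Witt class. By \eqref{eq:mark} it is enough to treat unmarked types. We argue over all fields at once, by induction on $n$ and then on the total number of parts greater than $1$. Let $n>1$.

Suppose that $m_{i,a}$ is odd for some $a\ge2$ and some level $i$ whose Galois orbit has odd size. For an extension of odd degree, the map of Witt groups has a left inverse, given by Scharlau's transfer \cite[Chapter~VII]{La1}. So we may assume that $i$ is Galois fixed. Form $M$ from $\Lambda$ by replacing one part $a$ of $\Lambda_i$ with two parts $1$ and, if $a\geq3$, a marked part $a-2$. Apply (B) if $a=2$, and (C) if $a\ge3$. By \eqref{eq:mark}, the term $b=1$ is a unit times $s(\Lambda)$. For $b>1$, the type $M^{(b)}$ has two fewer parts greater than $1$ than $\Lambda$ has. The right-hand side involves only smaller degrees. This determines $s(\Lambda)$.

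Otherwise $\sum_im_{i,a}$ is even for every $a\ge2$. Then $n$ is odd by \eqref{eq:RH}, so the characteristic is $0$ or greater than $n+1$. Let $O$ be the type of degree $1$, and apply (A) to $M=\Lambda+O$. The number $\omega(\Lambda,O)=\nu(\Lambda,O)$ counts the parts greater than $1$, so it is even. The splitting $\{\Lambda,O\}$ therefore contributes $\qf ns(\Lambda)$. In every other splitting, both degrees are less than $n$.
\end{proof}

\section{Simple rational functions}\label{sec:rat}

In this section we prove Theorem~\ref{thm:rat}. The equations analogous to $E_i=0$ are no longer independent, so we replace $X$ by a modification of it. Since $\GW(K)\to\GW(K(t))$ is injective, we may assume that $K$ is infinite.

First suppose that some $l_i=1$. Then $k=2$ and the other partition is $(2,1,\dots,1)$. If $n=2$, the only function is $z+(w_1+w_2)/2+y/z$ with $16y=(w_1-w_2)^2$. Its contribution $\qf{-y}$ depends only on $I$. If $n\ge3$, both levels are Galois fixed and, after renumbering, $f=w_1+(z-x)^n/z$. By homogeneity, $w_2-w_1$ is a nonzero constant times $x^{n-1}$, and $u(f)c(f)$ is a nonzero constant times $x^n$. Lemma~\ref{lem:trace} with $\ell=n-1$ and $j=n$ gives the invariance.

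From now on all $l_i\ge2$. Let $Q_{i,a}$ be monic of degree $m_{i,a}$, and let $q$ be a scalar. Define $S_i,R_i,U$ as before; now $\deg U=n$. Put $\theta=z\frac d{dz}-1$ and
$$
N_i=\prod_aQ_{i,a}^a,\qquad w_i=q-N_i'(0),\qquad E_i=\frac{\theta N_i-(n-1)U}{R_i}=\sum_{j<l_i}E_{i,j}z^j .
$$
We also need $C_i=\prod_{a\ge2}Q_{i,a}$, and the polynomial functions $\rho_i=(C_iR_i'/R_i)(0)$ and $r_i=(R_i/C_i)(0)$.

Let $X$ be the scheme where all the $E_i$ vanish. The kernel of $\theta$ in degrees at most $n$ is spanned by $z$. So on $X$ the polynomial $N=N_i+w_iz$ does not depend on $i$, and $f=N/z$ satisfies $z^2f'=\theta N=(n-1)U$. Note that
\begin{equation}\label{eq:wq}
C_i(0)=0\ \Longrightarrow\ w_i=q .
\end{equation}

\begin{lemma}\label{lem:ratX}
The map $w\colon X\to\A^I$ is finite. The geometric points over a configuration are the functions counted in Theorem~\ref{thm:rat}.
\end{lemma}

\begin{proof}
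Observe first that $N(0)=0$ implies $U(0)=0$, and hence $C_i(0)=0$ for some $i$.

Let $w=0$. By this observation, $0$ is not a simple root of $N$, so it is a zero or a pole of $f$. All roots of $U$ are roots of $N$. Hence the only zero of $f'/f$ is a simple zero at infinity, and so its only pole is $0$. Thus $N=z^n$, and finiteness follows from quasi-homogeneity.

Let $w$ be a configuration, and suppose that $N(0)=0$. By \eqref{eq:wq}, exactly one $C_i$ vanishes at $0$. Then $N_i$ vanishes at $0$ to an order $d\ge2$, and $\theta N_i$ vanishes to the same order. But $U$ vanishes to the same order as $R_i$, which is less than $d$. This contradiction shows that $N(0)\ne0$. The rest follows as in Lemma~\ref{lem:finite}.
\end{proof}

Let $G\subset(\mathbb P^1)^I$, with coordinates $(\alpha_i:\beta_i)$, be the hypersurface
$$
\sum_i\beta_i\prod_{j\ne i}\alpha_j=0 .
$$
Let $G^\circ$ be its open subset where at most two of the $\alpha_i$ vanish. It is impossible for exactly one of them to vanish. Near $\alpha_i=\alpha_j=0$, in the chart where $\beta_i$, $\beta_j$ and the other $\alpha_m$ equal $1$, the equation reads
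$$
\alpha_i+\alpha_j+\alpha_i\alpha_j\sum_{m\ne i,j}\beta_m=0 .
$$
So $G^\circ$ is smooth, and $\alpha_j/\alpha_i$ is a unit near this locus. It follows that $\mu_i=\alpha_i^{-1}\prod_{j\ne i}\alpha_j$ is regular on $G^\circ$, and that the divisor of $\prod\alpha_i$ is twice a divisor $B$.

Let $Y$ be the product of the space of the $(Q,q)$ with the total space of $\bigoplus_i\OO_i(-1)$ over $G^\circ$. Denote the tautological sections by $\sigma_i$. The variety $Y$ is smooth of dimension $2k+\sum l_i$. Define $Z\subset Y$ by the $\dim Y-k$ equations
\begin{gather}
C_i(0)=\alpha_i\sigma_i,\qquad\rho_i=\beta_i\sigma_i,\label{eq:sigma}\\
e_i:=\sigma_iQ_{i,1}(0)+(n-1)\mu_i\prod_{j\ne i}\sigma_jr_j=0,\qquad E_{i,j}=0\quad(2\le j<l_i).\notag
\end{gather}
Here $e_i$ is a section of $\OO_i(-1)$, and the other equations are functions. All these objects descend to $K$.

\begin{lemma}\label{lem:ratZ}
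Over the open set $\Omega\subset\A^I$ where no three coordinates coincide, the map $w\colon Z\to\A^I$ is projective, with fibers of dimension at most $1$. Over a configuration, $Z$ and $X$ have the same points, and all $\alpha_i\ne0$ there.
\end{lemma}

\begin{proof}
The polynomial $\theta N_i/R_i$ has constant term $-Q_{i,1}(0)C_i(0)$ and linear coefficient $Q_{i,1}(0)\rho_i$. Also $R_j(0)=C_j(0)r_j$ and $R_j'(0)=\rho_jr_j$. The equation of $G$ gives $\sum_{j\ne i}\beta_j\prod_{m\ne i,j}\alpha_m=-\beta_i\mu_i$. Therefore, modulo \eqref{eq:sigma},
$$
E_{i,0}=-\alpha_ie_i,\qquad E_{i,1}=\beta_ie_i .
$$
In particular $Z$ maps to $X$.

Consider the closed subscheme of $X\times G$ where $\beta_iC_i(0)=\alpha_i\rho_i$ for all $i$. On it, \eqref{eq:sigma} determines the $\sigma_i$. By \eqref{eq:wq}, over $\Omega$ it lies in $X\times G^\circ$, and the last display shows that it coincides with $Z$ there. This proves projectivity.

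A point of $X$ determines $(\alpha_i:\beta_i)$, with $\alpha_i\neq0$, unless $C_i(0)=0$. Over $\Omega$ this exception occurs for at most two levels. When it occurs for two, the equation of $G$ imposes a nontrivial relation between them. So the fibers have dimension at most $1$.

Over a configuration all $C_i(0)\ne0$, and $\beta_i/\alpha_i=R_i'(0)/R_i(0)$. The equation of $G$ then says that $U'(0)=0$. This holds on $X$, because $\theta N$ has no linear term.
\end{proof}

In the chart where all $\alpha_i=1$, let $J$ be the Jacobian, with respect to $(\beta,\sigma,Q,q)$, of $\sum\beta_i$, the equations of $Z$, and the $w_i$.

\begin{lemma}\label{lem:ratJ}
At the points of $Z$ with distinct $w_i$ we have $J\doteq u(f)c(f)$.
\end{lemma}

\begin{proof}
Eliminating $\sigma_i$ and $\beta_i$ by \eqref{eq:sigma} contributes the factor $\prod C_i(0)=\pm c(f)$. The remaining functions are, up to sign, $U'(0)/U(0)$, the $E_{i,j}$ with $j\ne1$, and the $w_i$. Since $U'(0)=0$ on $X$, it is enough to show that the Jacobian $J_1$ of $\bigl(U'(0),(E_{i,j})_{j\ne1},w\bigr)$ satisfies $J_1\doteq u\,U(0)$.

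We follow the proof of Proposition~\ref{prop:jac}. Let $\Delta\ne0$ be the determinant of $V_n\to\bigoplus\overline K[z]/(R_i)$. For $V\in V_n$, the polynomials $A_i=\theta\dot N_i-V$ all have the same linear coefficient $\gamma=-V'(0)$. Let $\Theta$ send $(\dot Q,\dot q,V)$ to $\gamma$, the other coefficients of the $A_i$, and the $\dot w_i$.

Define $\Pi\in V_n$ by $\Pi'(0)=\dot q$ and $\theta\Pi=V+\gamma z$. The components of $\Theta$ other than $\gamma$ are nonzero constant multiples of the coefficients of $\dot N_i-\Pi=R_iY_i-\Pi$. Hence $\det\Theta\doteq\Delta\,u$.

Now keep $\gamma$, but replace the other coefficients of $A_i$ by its remainder modulo $R_i$ and all coefficients of the quotient except the linear one. The omitted coefficient enters the linear coefficient of $A_i$ with the factor $R_i(0)$. So this change multiplies the determinant by $\pm\prod R_i(0)=\pm U(0)$.

Finally substitute $V=(n-1)\dot U+V^0$, so that $A_i=R_i\dot E_i-V^0$. The remainders depend only on $V^0$, with determinant $\pm\Delta$. For $V^0=0$, the other components have determinant $\doteq J_1$. Thus $\Delta J_1\doteq\Delta\,u\,U(0)$.
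\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
By the three lemmas, $Z$ is finite and \'etale over the locus of distinct $w_i$. This gives finiteness and separability. For the invariance we use coherent duality, as is done for Euler numbers in \cite{BW}.

The complement of $\Omega$ has codimension at least $2$ and $K$ is infinite. So any two configurations can be joined to a third by lines contained in $\Omega$. Let $T=\operatorname{Spec}K[t]$ be such a line, and let $\pi\colon Z_T\to T$ be the restriction of $Z$. By Lemma~\ref{lem:ratZ}, $\pi$ is projective and $\dim Z_T\le1$. As $Z_T$ is cut out in $Y\times T$ by $\dim Y$ equations, it is a local complete intersection curve.

The canonical bundle of $G^\circ$ is $\OO(-1,\dots,-1)$, so that of $Y$ is trivial. By adjunction, the relative dualizing sheaf of $\pi$ is
$$
\OO(-1,\dots,-1)|_{Z_T}\cong\mathcal L^{\otimes2},\qquad\mathcal L=\OO(-B)|_{Z_T},
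$$
where the isomorphism is multiplication by $\prod\alpha_i$. Grothendieck duality for the projective map $\pi$ \cite{Ha} therefore gives an isomorphism
$$
R\pi_*\mathcal L\cong R\mathrm{Hom}(R\pi_*\mathcal L,\OO_T),
$$
induced by multiplication followed by the trace map.

Over the principal ideal domain $K[t]$, the complex $R\pi_*\mathcal L$ is the direct sum of its shifted cohomology modules $H^0$ and $H^1$. Hence $H^0\to\mathrm{Hom}(H^0,K[t])$ is surjective, and its kernel $\mathrm{Ext}^1(H^1,K[t])$ is torsion. So $H^0$ modulo torsion carries a unimodular symmetric form.

Over a configuration, $\pi$ is finite and \'etale, and the fiber does not meet $B$. There the form is $(y,y')\mapsto\Tr(yy'/J)$. By Lemma~\ref{lem:ratJ}, its class is $\sum_f\qf{u(f)c(f)}$ times a fixed form of rank one. By Harder's theorem, this class is the same at all configurations on $T$.
\end{proof}

\end{document}
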